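\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The linear Hadwiger theorem fails for mutually dominating models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Every graph of chromatic number $k$ has a clique minor of order $\Omega(k)$. Can its branch sets be chosen to dominate one another? Equivalently, must some subgraph have $\Omega(k)$ disjoint connected dominating sets? We show that the answer is no, even for the fractional chromatic number. For all large $t$ we construct a graph of fractional chromatic number at least $t(\log\log\log t)^{1/4}$ in which no subgraph has $t$ disjoint connected dominating sets. This settles the symmetric form of a question of Illingworth and Steiner. Their original question, in which each branch set need only dominate the later ones, remains open.
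\end{abstract}

\section{Introduction}

A {\it $K_t$-model} in a graph $G$ consists of $t$ disjoint nonempty connected vertex sets $V_1,\ldots,V_t$, called {\it branch sets}, with an edge between every two of them. The largest $t$ for which $G$ has a $K_t$-model is the {\it Hadwiger number} $h(G)$. Hadwiger \cite{Ha} conjectured in 1943 that $\chi(G)\leq h(G)$. Duchet and Meyniel \cite{DM} proved that $|V(G)|/\alpha(G)\leq 2h(G)$, and Reed and Seymour \cite{RS} strengthened this to $\chi_f(G)\leq 2h(G)$, where $\chi_f$ is the fractional chromatic number.

Hadwiger's conjecture was recently disproved \cite{OAI}, but it is correct up to a constant factor. This is the linear Hadwiger theorem of Norin and Steiner \cite{NS}. Norin \cite{No} then obtained the bound $\chi(G)\leq 3h(G)-2$. One would like to know how much more can be demanded of the model while keeping a linear bound. For instance, Wood \cite{Wo} showed that the factor $3$ also suffices for odd minors.

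Illingworth and Wood \cite{IW} call a $K_t$-model {\it dominating} if, for all $i<j$, every vertex of $V_j$ has a neighbor in $V_i$. Write $h_d(G)$ for the largest order of a dominating model. They extended the Duchet--Meyniel bound to $h_d$, and Kawarabayashi, Wood, and Yip \cite{KWY} improved the constant. Gir\~ao, Norin, Tamitegama, and Tan \cite{GNTT} proved that graphs with $h_d(G)<t$ have chromatic number $O(t\log^2t)$. Illingworth and Steiner \cite{IS} showed that $\chi(G)\leq h_d(G)$ can fail, and raised the possibility that $\chi(G)=O(h_d(G))$.

We consider the same question with domination required in both directions.

\begin{definition}
A $K_t$-model $V_1,\ldots,V_t$ is {\it mutually dominating} if, for all $i\neq j$, every vertex of $V_j$ has a neighbor in $V_i$. We write $h_m(G)$ for the largest order of a mutually dominating model in $G$.
\end{definition}

Clearly $\omega(G)\leq h_m(G)\leq h_d(G)\leq h(G)$. The parameter can also be described in older terms. The {\it connected domatic number} of a connected graph, introduced by Hedetniemi and Laskar \cite{HL}, is the maximum number of disjoint connected dominating sets. Then $h_m(G)$ is the largest connected domatic number of a subgraph of $G$.

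The counterexamples in \cite{IS,OAI} show that $\chi(G)$ can exceed $h_m(G)$ by a constant factor. We are not aware of earlier work on whether the ratio is bounded. Our main result shows that it is not, so neither the linear Hadwiger theorem nor the Reed--Seymour theorem extends to $h_m$, with any constant. Logarithms are to base $2$.

\begin{theorem}\label{main}
For every sufficiently large integer $t$ there is a graph $G$ with $h_m(G)<t$ and
$$\chi(G)\geq\chi_f(G)\geq t(\log\log\log t)^{1/4}.$$
\end{theorem}

This falls short of deciding whether $\chi(G)=O(h_d(G))$, as our proof needs domination in both directions.

The graphs in Theorem \ref{main} are blow-ups. The {\it complete blow-up} $G[r]$ is obtained by replacing each vertex of $G$ by a clique of order $r$ and each edge by a complete bipartite graph. We deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{blowup}
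For every sufficiently large integer $L$ there are a graph $G_L$ and a positive integer $b_0$ with $\log\log\log b_0\leq 3L^3\log L$ such that, for all positive integers $r$,
$$h_m(G_L[r])<3b_0r \qquad\text{and}\qquad \chi_f(G_L[r])\geq Lb_0r/24.$$
\end{theorem}

To build $G_L$, we put a clique at each node of a tree with $L$ levels and join it to many vertices of the cliques above it. Tree-like constructions of this general kind are standard in graph coloring; see for example Dvo\v{r}\'ak and Kawarabayashi \cite{DK}. Ours has two further features. First, each step down the tree cuts off a small fraction of the vertices above. This confines a mutually dominating model to a thin part of the tree. Second, we remove edges according to a system of nested sets. Within any one thin part, the missing edges prevent the lower branch sets from all dominating the upper ones. On the other hand, a missing edge extends downward to an independent triple only within a single thin part, which keeps the fractional chromatic number large.

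The only nonelementary tool is the spread lemma of Frankston, Kahn, Narayanan, and Park \cite{FKNP}. We apply it after turning disjoint sets in a blow-up into a weighted family that no longer depends on the blow-up factor, as Fox \cite{Fo} did for ordinary clique minors.

\vspace{0.1cm}
\noindent{\bf Organization:} Section \ref{sect2} describes the construction and bounds its fractional chromatic number from below. Section \ref{sect3} bounds the order of its mutually dominating models and proves Theorems \ref{blowup} and \ref{main}. The last section contains some remarks. We assume throughout that $L$ is sufficiently large.

\section{Graphs with large fractional chromatic number}\label{sect2}

Let
$$K=L^{L+3},\qquad R=K^2,\qquad M=R^L.$$
We call the elements of $[L]\times[K]$ {\it positions}. The first lemma supplies the sets of positions to be cut off at the steps of the tree.

\begin{lemma}\label{cut}
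There are sets $E_1,\ldots,E_R$ of positions with the following properties.
\begin{enumerate}
\item[(a)] Each position belongs to $E_g$ for at most $2R/L$ indices $g$.
\item[(b)] For any $K/L$ pairwise disjoint nonempty sets of positions, each of size at most $L$, there are at most $R/(2L)$ indices $g$ such that $E_g$ contains none of these sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each position in each $E_g$ independently with probability $1/L$. By Chernoff's inequality, (a) fails with probability at most $KLe^{-R/(3L)}<1/2$.

Fix a family as in (b). Its members are disjoint, so a given $E_g$ contains none of them with probability at most
$$(1-L^{-L})^{K/L}\leq e^{-L^2}.$$
The probability that this happens for more than $R/(2L)$ indices is at most $2^Re^{-LR/2}\leq e^{-R}$. Each member can be specified by a list of $L$ entries, each a position or a blank, so there are at most $(KL+1)^K$ families. Hence (b) fails with probability at most $(KL+1)^Ke^{-K^2}<1/2$.
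\end{proof}

Fix such sets $E_1,\ldots,E_R$ and a positive integer $r$. We now define a graph $G$.

\vspace{0.1cm}
\noindent{\bf The tree.} Take the complete $R$-ary rooted tree with levels $1,\ldots,L$, the root being at level $1$. We call its vertices {\it nodes}. There are at most $M$ of them. Number the children of each non-leaf node from $1$ to $R$. The step from a node to its $g$th child {\it cuts} the positions in $E_g$.

A set of nodes is {\it thin} if it contains at most $R/L$ children of each node. List all thin sets as $\tau_1,\ldots,\tau_q$, and note that $1\leq q\leq 2^M$.

\vspace{0.1cm}
\noindent{\bf The labels.} Define
$$Q_1=2^M,\qquad Q_{\ell+1}=Q_\ell^{8M}\quad(1\leq\ell<L),\qquad m=Q_L.$$
A {\it label of level $\ell$} is a function $f:[m]\to[Q_\ell]$. Its {\it support} is $f^{-1}([q])$. The proportion of labels of level $\ell$ with empty support is
\begin{equation}\label{empty}
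(1-q/Q_\ell)^m\leq(1-1/m)^m<1/2.
\end{equation}

\vspace{0.1cm}
\noindent{\bf The vertices.} Let
$$n=rm^m,\qquad b_0=Km^m,\qquad b=Kn=b_0r.$$
All the $Q_\ell$ are powers of $2$, so $Q_\ell^m$ divides $n$. For each node $x$, of level $\ell$ say, we create a set $B_x$ of vertices, called a {\it block}. For every $k\in[K]$ and every label $f$ of level $\ell$ with nonempty support, $B_x$ has exactly $n/Q_\ell^m$ vertices with position $(\ell,k)$ and label $f$. The vertex set of $G$ is the disjoint union of the blocks.

Thus a block has at most $n$ vertices in each position, and $b/2\leq|B_x|\leq b$ by (\ref{empty}). In particular, $G$ has at most $Mb$ vertices. Moreover, for every set $\mathcal{F}$ of labels of level $\ell$,
\begin{equation}\label{count}
\big|\{v\in B_x:\text{the label of $v$ is in }\mathcal{F}\}\big|\leq b\cdot\mathbb{P}(f\in\mathcal{F}),
\end{equation}
where $f$ is a uniformly random function from $[m]$ to $[Q_\ell]$.

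For a vertex $v$ with label $f$, let $X(v)$ be the support of $f$, and let $X_i(v)=f^{-1}(i)$ for $i\in[q]$. So $X(v)$ is nonempty and is the disjoint union of $X_1(v),\ldots,X_q(v)$.

\vspace{0.1cm}
\noindent{\bf The edges.} Every block is a clique. Suppose that $y$ is a proper descendant of $x$. A vertex $u\in B_x$ is {\it visible at $y$} if no step of the path from $x$ to $y$ cuts the position of $u$. We join $u\in B_x$ to $v\in B_y$ whenever $u$ is visible at $y$, unless
\begin{equation}\label{nonedge}
\text{there is an $i\in[q]$ with $y\in\tau_i$ and $X(v)\subseteq X_i(u)$.}
\end{equation}
There are no other edges.

Let $G_L$ be the graph obtained for $r=1$. Vertices with the same block, position and label have the same closed neighborhood, so in general $G=G_L[r]$.

\begin{lemma}\label{chromatic}
We have $\chi_f(G)\geq Lb/24$.
\end{lemma}
\begin{proof}
Give each vertex at level $\ell$ weight $R^{1-\ell}$. Each level has weight at least $b/2$, so the total weight is at least $Lb/2$. It therefore suffices to show that every independent set $I$ has weight at most $12$.

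Choose a random path $x_1,\ldots,x_L$ from the root to a leaf by moving to a uniformly random child at each step. Each block contains at most one vertex of $I$. Let $v_1,\ldots,v_N$ be the vertices of $I$ in the blocks along the path, in increasing order of level. A given node of level $\ell$ is on the path with probability $R^{1-\ell}$, so the weight of $I$ is $\mathbb{E}N$.

Call the step from $x_\ell$ to $x_{\ell+1}$ {\it exceptional} if one of the following holds for the list of vertices of $I$ in $B_{x_1},\ldots,B_{x_\ell}$.
\begin{enumerate}
\item[(i)] The step cuts the position of the last or second-to-last vertex of the list (where these exist).
\item[(ii)] The list ends with two vertices $u,v$, in this order, and there is an $i\in[q]$ with $X(v)\subseteq X_i(u)$ and $x_{\ell+1}\in\tau_i$.
\end{enumerate}
Condition on $x_1,\ldots,x_\ell$. By Lemma \ref{cut}(a), event (i) has probability at most $4/L$. In (ii), at most one index $i$ satisfies $X(v)\subseteq X_i(u)$, because $X(v)$ is nonempty and the sets $X_i(u)$ are disjoint. As $\tau_i$ is thin, (ii) has probability at most $1/L$. Hence the number $Z$ of exceptional steps satisfies $\mathbb{E}Z\leq5$.

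We claim that, for any three consecutive terms $u,v,w$ of $v_1,\ldots,v_N$, some step between the nodes of $u$ and $w$ is exceptional. Suppose that (i) holds for none of these steps. Then $u$ is visible at the nodes of $v$ and $w$, and $v$ is visible at the node of $w$. Since $I$ is independent, (\ref{nonedge}) holds for all three pairs. Thus there are $i,j\in[q]$ such that
$$X(w)\subseteq X(v)\subseteq X_i(u),\qquad X(w)\subseteq X_j(u),$$
and the node of $w$ is in $\tau_j$. As $X(w)$ is nonempty, $i=j$. So the step into the node of $w$ satisfies (ii), which proves the claim.

Apply the claim to $(v_1,v_2,v_3)$, $(v_3,v_4,v_5)$, and so on. These triples involve disjoint sets of steps, so $Z\geq\lfloor(N-1)/2\rfloor$. Therefore $\mathbb{E}N\leq2\mathbb{E}Z+2\leq12$.
\end{proof}

\section{Upper bounds on mutually dominating models}\label{sect3}

We continue with the graph $G=G_L[r]$, and first record how connected sets lie in the tree. For a node $y$, let $W_y$ be the union of the blocks of $y$ and its descendants. Let $A_y$ be the set of vertices in blocks of proper ancestors of $y$ that are visible at $y$. Edges between different blocks only join ancestors to descendants. Also, a vertex above $y$ that is visible at a descendant of $y$ is visible at $y$. Hence
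\begin{equation}\label{separator}
\text{every vertex outside $W_y$ with a neighbor in $W_y$ belongs to $A_y$.}
\end{equation}

Let $S$ be a nonempty connected vertex set, and let $x$ be a node of smallest level whose block meets $S$. Then $S$ avoids $A_x$, so $S\subseteq W_x$ by (\ref{separator}). In particular $x$ is unique, and we call it the {\it top} of $S$. If an edge joins two connected sets, then their tops are equal or one is an ancestor of the other. Consequently, the tops of the branch sets of a clique model all lie on one path starting at the root.

\begin{lemma}\label{thin}
Let $V_1,\ldots,V_{3b}$ be a mutually dominating model in $G$. Then the set of nodes whose blocks meet $V_1\cup\cdots\cup V_{3b}$ is thin.
\end{lemma}
\begin{proof}
Call these nodes {\it active}, and let $P$ be a path from the root that contains the tops of all the branch sets.

We first show that if $y$ is active and not on $P$, then every $V_j$ meets $A_y$. Choose a vertex $v\in B_y$ of the model. By mutual domination, $V_j$ contains $v$ or a neighbor of $v$, so it meets $W_y\cup A_y$. Its top is on $P$, so it is not contained in $W_y$. As $V_j$ is connected, (\ref{separator}) shows that it meets $A_y$.

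Now fix a node $z$. We show that at most $R/(2L)$ active children of $z$ lie off $P$. This suffices, since $R/(2L)+1\leq R/L$. We may assume that there is at least one such child.

Let $H$ be the union of the blocks of $z$ and its ancestors. Then $|H|\leq Lb$, and $A_y\subseteq H$ for every child $y$ of $z$. So all the sets $V_j\cap H$ are nonempty. They are disjoint, so at least $2b$ of them have size at most $L$. For each of these, let $S_j$ be the set of positions of the vertices in $V_j\cap H$.

Since $H$ has at most one block from each level, each position is held by at most $n$ vertices of $H$. Each $S_j$ therefore meets at most $Ln$ members of this indexed family, itself included. Choosing greedily, we find $K/L$ pairwise disjoint sets $S_j$, since $2b/(Ln)=2K/L$.

Suppose that the $g$th child $y$ of $z$ is active and not on $P$. If $E_g$ contained one of the chosen sets $S_j$, then no vertex of $V_j\cap H$ would be visible at $y$, although $V_j$ meets $A_y$. So $E_g$ contains none of them. By Lemma \ref{cut}(b), there are at most $R/(2L)$ such indices $g$.
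\end{proof}

We next show that, within a thin part of the tree, many small disjoint sets have few common neighbors in a block above them. A {\it $p$-random} subset of $[m]$ contains each element independently with probability $p$. We use the following form of the spread lemma, proved by Frankston, Kahn, Narayanan, and Park \cite{FKNP} building on work of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}.

\begin{lemma}[\cite{FKNP}]\label{spread}
There is an absolute constant $C$ with the following property. Let $m\geq2$ and $\sigma>0$, and let $U$ be a random subset of $[m]$ such that $\mathbb{P}(Y\subseteq U)\leq\sigma^{|Y|}$ for all $Y\subseteq[m]$. If $C\sigma\log m\leq p\leq1$, then with probability at least $1/2$ a $p$-random subset of $[m]$ contains a set $U_0$ with $\mathbb{P}(U=U_0)>0$.
\end{lemma}

\begin{lemma}\label{below}
Let $x$ be a node and $\tau$ a thin set. Let $\mathcal{S}$ be a family of at least $b/2$ disjoint nonempty vertex sets, each of size at most $2M$. Suppose that all their vertices lie in blocks $B_y$ with $y\in\tau$ and $y$ a proper descendant of $x$. Then at most $2^{-L}b$ vertices of $B_x$ have a neighbor in every member of $\mathcal{S}$.
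\end{lemma}
\begin{proof}
Let $\ell$ be the level of $x$, let $p=1/Q_\ell$, and write $\tau=\tau_i$. For $S\in\mathcal{S}$ put $X(S)=\bigcup_{v\in S}X(v)$. Let $U=X(S)$ for a uniformly random $S\in\mathcal{S}$. We check that $U$ satisfies the hypothesis of Lemma \ref{spread}.

For $\ell'>\ell$, the support of a uniformly random label of level $\ell'$ contains each element of $[m]$ independently with probability
$$q/Q_{\ell'}\leq Q_\ell^{1-8M}\leq p^{6M}.$$
Fix a nonempty set $Y\subseteq[m]$. By a union bound over subsets of $Y$, this support contains at least $|Y|/(2M)$ elements of $Y$ with probability at most $(2p^3)^{|Y|}$. By (\ref{count}), at most $Mb(2p^3)^{|Y|}$ vertices $v$ at levels greater than $\ell$ satisfy $|X(v)\cap Y|\geq|Y|/(2M)$.

If $Y\subseteq X(S)$, then $S$ contains such a vertex, because $|S|\leq2M$. The members of $\mathcal{S}$ are disjoint, so
$$\mathbb{P}(Y\subseteq U)\leq\frac{Mb(2p^3)^{|Y|}}{b/2}\leq(4Mp^3)^{|Y|}.$$
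We may thus take $\sigma=4Mp^3$. Since $\log m=M(8M)^{L-1}$ and $M\geq L^L$, for large $L$ we have
$$4CLM\log m\leq C(8M)^{L+2}\leq2^{2M}\leq p^{-2}.$$
That is, $C\sigma\log m\leq p/L$.

By Lemma \ref{spread}, a $(p/L)$-random subset of $[m]$ contains some $X(S)$ with probability at least $1/2$. The union of $L$ independent such sets is $p'$-random for some $p'\leq p$. Hence a $p$-random set contains none of the sets $X(S)$ with probability at most $2^{-L}$.

For a uniformly random label $f$ of level $\ell$, the set $f^{-1}(i)$ is $p$-random. By (\ref{count}), all but at most $2^{-L}b$ vertices $u\in B_x$ therefore satisfy $X(S)\subseteq X_i(u)$ for some $S\in\mathcal{S}$. For such $u$ and $S$, condition (\ref{nonedge}) holds for every $v\in S$, so $u$ has no neighbor in $S$.
\end{proof}

\vspace{0.1cm}
\noindent{\bf Proof of Theorem \ref{blowup}:} The bound on $\chi_f$ is Lemma \ref{chromatic}. Suppose for a contradiction that $G=G_L[r]$ has a mutually dominating model $V_1,\ldots,V_{3b}$. By Lemma \ref{thin}, the set $\tau$ of nodes whose blocks meet the model is thin.

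The tops of the branch sets lie on one path from the root. Number the branch sets in nondecreasing order of the levels of their tops. Some node $x$ is the top of at least $b/L$ of the sets $V_1,\ldots,V_b$. In particular, $B_x$ contains at least $b/L$ vertices of the model.

Fewer than $b$ branch sets have their top strictly above $x$, and at most $|B_x|\leq b$ have top $x$. So more than $b$ branch sets lie entirely in blocks of proper descendants of $x$. As $G$ has at most $Mb$ vertices, at most $b/2$ of them have size greater than $2M$. Let $\mathcal{S}$ consist of the others, so that $|\mathcal{S}|\geq b/2$.

By Lemma \ref{below}, at most $2^{-L}b<b/L$ vertices of $B_x$ have a neighbor in every member of $\mathcal{S}$. But every vertex of the model in $B_x$ has this property. This contradiction shows that $h_m(G)<3b$.

It remains to estimate $b_0$. We have $b_0=Km^m\leq m^{2m}$, so $\log b_0\leq m^2$ and $\log\log b_0\leq2\log m\leq(8M)^L$. Since $M=L^{2L(L+3)}$,
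$$\log\log\log b_0\leq L\big(3+2L(L+3)\log L\big)\leq3L^3\log L$$
for large $L$. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{main}:} Let $\lambda=\log\log\log t$ and $L=\lfloor\lambda^{3/10}\rfloor$, and take $G_L$ and $b_0$ from Theorem \ref{blowup}. For large $t$ we have $\log\log\log b_0\leq\lambda/2$, and hence $b_0\leq t/6$. Let $r=\lfloor t/(3b_0)\rfloor$, so that $t/6\leq b_0r\leq t/3$. Then $h_m(G_L[r])<t$ and
$$\chi_f(G_L[r])\geq Lt/144\geq t\lambda^{1/4},$$
provided $t$ is large enough. \qed

\section{Concluding remarks}

\noindent$\bullet$ The contradiction in the proof of Theorem \ref{blowup} arises because branch sets low in the tree have to dominate branch sets above them. A dominating model in the sense of Illingworth and Wood can avoid this requirement by listing its branch sets from the top down. Our argument therefore does not decide whether $\chi(G)$, or even $\chi_f(G)$, is $O(h_d(G))$.

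\vspace{0.1cm}
\noindent$\bullet$ A {\it Kempe coloring} is a proper coloring, with nonempty color classes, in which any two classes induce a connected subgraph. Kriesell \cite{Kr} studied these colorings as a source of clique minors. In a Kempe coloring every vertex has a neighbor in every other class, so pairing up $2t$ classes gives a mutually dominating $K_t$-model. Hence the graphs of Theorem \ref{main} have no subgraph with a Kempe coloring with $2t$ classes, although their chromatic number is superlinear in $t$.

\vspace{0.1cm}
\noindent$\bullet$ We have not optimized the exponent $1/4$. Two of the three logarithms come from the labels: the ground set $[m]$ is at least exponential in the number of nodes, and the number of labels is at least exponential in $m$. A smaller family of labels satisfying Lemma \ref{below} would improve the bound. The order of magnitude of the largest chromatic number of a graph with $h_m(G)<t$ is still to be determined.

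\end{document}
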